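# Stationary Bound States of Dirac Particles in the Field of a Collapsar with an Arbitrary Interior

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a spin ½ particle has infinitely many stationary bound states near any nonabsorbing body with a Schwarzschild exterior, at any value of the gravitational coupling constant $\alpha$. No particular boundary condition and no symmetry of the interior are assumed.

For small $\alpha$ we find the sharp distance from a hydrogen-like level within which every such body has a stationary state. The result is uniform as the surface approaches the event horizon. At fixed compactness the distance is of order $\alpha^{l+j+3/2}mc^2$. Hence the Bohr formula holds for all interiors if and only if $l\ge1$, and the fine-structure formula if and only if $l\ge2$.

For arbitrary $\alpha$, every such body has hydrogen-like levels of large angular momentum that are independent of the interior up to an explicit, exponentially small error.

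---

The field outside a spherical body of mass $M$ is the Schwarzschild field. Its action on a particle of mass $m$ is described by the gravitational radius and the coupling constant

$$r_0=\frac{2GM}{c^2},\qquad \alpha=\frac{GMm}{\hbar c}=\frac{r_0}{2l_c}.\tag{1}$$

In (1), $l_c=\hbar/mc$.

If the body is a black hole, the levels of a Dirac particle are complex. Their hydrogen-like positions, fine structure and widths were studied in [1]–[4], and higher orders were recently obtained in [5]. Normalizable stationary states do not exist in this case [6].

Gorbatenko and Neznamov [7] obtained a real spectrum by requiring the azimuthal current to vanish at the horizon, and found numerically that it is hydrogen-like for $\alpha\ll1$. In [8] the condition was imposed slightly above the horizon, and the computations were extended to large $\alpha$. Three particular interior metrics were treated in [9]. Scalar particles near particular horizonless objects were considered in [10], [11]. Each of these papers relies on a model of the surface or of the interior.

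The dependence on the interior has been studied for the nonrelativistic Coulomb problem. Zel'dovich [12] showed that a small nucleus can rearrange the $s$ levels. Fewster [13] proved that the Bohr levels with $l\ge1$ survive every spherically symmetric modification of the potential within a vanishingly small radius. This is the closest precedent for our result. Related restrictions follow from Wigner's causality bound [14], [15].

The purpose of this paper is to find which stationary levels are common to all interiors of a collapsar, and with exactly what accuracy. We first obtain an exact criterion, Eqs. (5), (6). We then treat arbitrary $\alpha$, Eqs. (15), (18). Finally we derive the sharp weak-coupling formulas (31), (34), which are the main result.

We set $\hbar=c=m=1$ and write $\rho=r/l_c$, $\varepsilon=E/mc^2$. The exterior metric is

$$f\,dt^2-\frac{d\rho^2}{f}-\rho^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),\qquad f=1-\frac{2\alpha}{\rho}.\tag{2}$$

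The Dirac equation separates into channels $\kappa=-(l+1)$ for $j=l+\frac12$ and $\kappa=l$ for $j=l-\frac12$. Each channel has multiplicity $2k$, where $k=|\kappa|=j+\frac12$. Let $F,G$ be the radial functions of [7], and put $\psi=(u,v)^T=\rho\sqrt f\,(F,G)^T$ and $dx=d\rho/f$. The radial equations become

$$\frac{d\psi}{dx}=(\varepsilon\Omega+K)\psi,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K=\sqrt f\left(\sigma^1-\frac{\kappa}{\rho}\sigma^3\right).\tag{3}$$

In (3), $\sigma^i$ are the Pauli matrices, and $K^2=V^2$ with $V=\sqrt{f(1+k^2/\rho^2)}$. The radial Hamiltonian is $h_\kappa=-\Omega(d/dx-K)$, and $\|\psi\|^2=\int|\psi|^2dx$.

By a *collapsar of radius* $R>2\alpha$ we mean any self-adjoint operator $H$ in a Hilbert space $\mathcal H_{\rm int}\oplus L^2(\rho>R)$ with two properties:

(a) On smooth bispinors compactly supported in $\rho>R$, it acts as the Dirac Hamiltonian of the metric (2).

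(b) It is nonabsorbing, that is, its spectrum in $(-1,1)$ is pure point.

If (b) is dropped, all statements below remain true with the number of states replaced by the dimension of the spectral subspace.

Property (b) is automatic for a compact interior, meaning that $(H+i)^{-1}$ becomes compact after projection onto $\mathcal H_{\rm int}\oplus L^2(R<\rho<L)$ for every $L$. Indeed, for $\phi$ supported in $\rho>L$ with $L$ large,

$$\|h_\kappa\phi\|^2=\int\left(|\phi_x|^2+V^2|\phi|^2+\phi^+K_x\phi\right)dx\ge(1-C/L)\|\phi\|^2$$

uniformly in $\kappa$, because $|K_x|\le Ck/\rho^2$. A weakly vanishing Weyl sequence at energy $\varepsilon$ tends to zero in norm on the interior and on every bounded region. Cutting it off gives $\varepsilon^2\ge1-C/L$ for all large $L$. Thus the spectrum in $(-1,1)$ is discrete.

Another example is a *wall*. Here $\mathcal H_{\rm int}=0$, and in channel $\kappa$ the vector $\psi(R)$ is required to be parallel to $(\cos\vartheta_\kappa,\sin\vartheta_\kappa)$. The preceding argument applies to each channel. The condition $G=0$ of [7], [8], imposed at $\rho=R$, is the wall $\vartheta_\kappa=0$.

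Let us count the states that every collapsar must have. The argument is a concrete form of the relation between a symmetric operator and the spectra of its extensions [16], [17].

At infinity the matrix of (3) has eigenvalues $\pm\sqrt{1-\varepsilon^2}$. For $|\varepsilon|<1$ there is therefore a real, exponentially decreasing solution $\psi_\varepsilon$, unique up to a factor and continuous in $\varepsilon$. With the notation $[\psi,\phi]=\psi^T\Omega\phi$, Eq. (3) gives

$$[\psi_\varepsilon,\psi_{\varepsilon'}](x)=(\varepsilon'-\varepsilon)\int_x^\infty\psi_\varepsilon\cdot\psi_{\varepsilon'}\,dx.\tag{4}$$

Hence the polar angle $\Theta_\kappa(\varepsilon)$ of $\psi_\varepsilon$ at $\rho=R$ is strictly increasing. The levels of a wall are the solutions of $\Theta_\kappa(\varepsilon)=\vartheta_\kappa \pmod \pi$.

Take $[\varepsilon_1,\varepsilon_2]\subset(-1,1)$, and let $N_\kappa$ be the integer part of $(\Theta_\kappa(\varepsilon_2)-\Theta_\kappa(\varepsilon_1))/\pi$. The wall $\vartheta_\kappa=\Theta_\kappa(\varepsilon_1)$ has $N_\kappa+1$ orthogonal eigenfunctions with energies in this interval. Their boundary values are parallel, so the combinations that vanish at $R$ form a space of dimension $N_\kappa$. By (a) and closure, this space lies in the domain of every $H$.

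On the sum of these spaces over all channels and magnetic quantum numbers,

$$\left\|\left(H-\tfrac{\varepsilon_1+\varepsilon_2}{2}\right)\phi\right\|\le\tfrac{\varepsilon_2-\varepsilon_1}{2}\|\phi\|.$$

A nonzero vector satisfying this inequality cannot be orthogonal to the spectral subspace of $[\varepsilon_1,\varepsilon_2]$. Conversely, a wall with $\vartheta_\kappa$ slightly smaller than $\Theta_\kappa(\varepsilon_1)$ has exactly $N_\kappa$ levels of channel $\kappa$ in the interval. We obtain, for all $\alpha$ and $R$,

$$\min_H\ \#\{\text{states in }[\varepsilon_1,\varepsilon_2]\}=\sum_\kappa 2k\left\lfloor\frac{\Theta_\kappa(\varepsilon_2)-\Theta_\kappa(\varepsilon_1)}{\pi}\right\rfloor.\tag{5}$$

Next take $\phi=(\chi(x/L),0)$, with $\chi$ smooth and supported in $(1,2)$. For large $L$,

$$\|(h_\kappa-\tfrac12)\phi\|^2\le\left(\tfrac14-\tfrac{1}{CL}+\tfrac{C}{L^2}\right)\|\phi\|^2<\tfrac14\|\phi\|^2.$$

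Infinitely many such functions have disjoint supports, so a wall has infinitely many levels in $(0,1)$ in each channel. Thus $\Theta_\kappa\to\infty$ as $\varepsilon\to1$. By (5), *every collapsar has infinitely many stationary bound states.*

For $0<\varepsilon<1$ we can now define $d_\kappa(\varepsilon)$ as the unique root of

$$\Theta_\kappa(\varepsilon+d)-\Theta_\kappa(\varepsilon-d)=\pi.\tag{6}$$

*Every collapsar has at least $2k$ stationary states within the distance $d_\kappa(\varepsilon)$ of $\varepsilon$.* If $H$ conserves $\kappa$, they can be taken in channel $\kappa$. The distance is optimal, since the wall $\vartheta_\kappa=\Theta_\kappa(\varepsilon-d_\kappa)$ has no closer level in this channel.

We will use two descriptions of $d_\kappa$. By (4), it is the first positive zero of the overlap

$$\mathcal N(d)=\int_{x_R}^\infty\psi_{\varepsilon+d}\cdot\psi_{\varepsilon-d}\,dx.\tag{7}$$

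Here and below the subscript $R$ denotes the value at $\rho=R$. The spectral theorem for the optimal wall also gives, for any nonzero $\phi\in H^1$ vanishing at $R$,

$$d_\kappa(\varepsilon)\le\|(h_\kappa-\varepsilon)\phi\|/\|\phi\|.\tag{8}$$

Note that the polar angle of a solution of (3) has derivative $-\varepsilon+O(V)$, and $V$ is integrable as $x\to-\infty$. At fixed $\alpha$ this gives $\Theta_\kappa=\varepsilon|x_R|+O(1)$ as $R\to2\alpha$. The levels then become dense, as in the models of [9]. A wall therefore has no discrete limiting spectrum on the horizon itself, and we need estimates that are uniform in $R$.

Let us introduce the levels that will turn out to be common to all collapsars. We use the isotropic radius $s>1$, normalized to its horizon value, and the same radius $y$ in Bohr units:

$$\rho=\frac{\alpha s\mu}{2},\quad y=\frac{\alpha^2s}{2},\quad \mu=\Big(1+\frac1s\Big)^2,\quad\sqrt f=\frac{s-1}{s+1},\quad\beta=\frac{\mu}{\sqrt f},\quad dx=\frac{\beta}{\alpha}dy.\tag{9}$$

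For $\varepsilon=1+\alpha^2\lambda$ and $v=\alpha w/2$, the system (3) takes the exact form

$$u'=-\frac\kappa yu+Aw,\quad w'=\frac\kappa yw-Bu,\qquad A=\frac{\varepsilon\beta+\mu}{2},\quad B=2\lambda\beta+\frac{2\mu}{y(1-1/s)}.\tag{10}$$

In (10), the prime denotes $d/dy$. As $\alpha\to0$ at fixed $y$, we have $A\to1$ and $B\to2\lambda+2/y$. This is the hydrogen problem, with levels $\lambda_n=-1/(2n^2)$, $n>l$. Define the unit vectors

$$\mathbf a=(1,0),\ \ \mathbf b=(0,1)\quad(\kappa<0);\qquad \mathbf a=(0,1),\ \ \mathbf b=(-1,0)\quad(\kappa>0).\tag{11}$$

The *reference levels* $\varepsilon_{n\kappa}$, $n=l+1,l+2,\dots$, are the levels in $(0,1)$, in increasing order, of the wall $\psi\parallel\mathbf a$ placed at $s=2$. They depend neither on $R$ nor on the interior. We put $x=0$ at $s=2$.

Eliminating $w$ from (10) leads to the form

$$\mathfrak q[u]=\int_{\alpha^2}^\infty\left(\frac{(\mathcal Du)^2}{A}-Bu^2\right)dy,\qquad\mathcal Du=u'+\frac\kappa yu,\tag{12}$$

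with $u(\alpha^2)=0$ if $\kappa>0$ and with a free end if $\kappa<0$. The form is positive at $\varepsilon=0$ and strictly decreases with $\varepsilon$. By the min-max principle, its negative index equals the number of reference levels below $\varepsilon$.

For $s\ge2$ and $0\le\varepsilon<1$ we have, with absolute constants $C$,

$$1-\frac{\alpha^2|\lambda|}{2}\le A\le1+\frac Cs,\qquad\frac2y-2|\lambda|\Big(1+\frac Cs\Big)\le B\le\frac2y\Big(1+\frac Cs\Big)-2|\lambda|.\tag{13}$$

Hardy's inequality for the function $y^\kappa u$ gives

$$\int(\mathcal Du)^2dy\ge\Big(\kappa+\frac12\Big)^2\int\frac{u^2}{y^2}dy\ge\frac{k^2}{4}\int\frac{u^2}{y^2}dy.\tag{14}$$

By (13) and (14), $\mathfrak q>0$ for $|\lambda|>C/k^2$. All reference levels therefore satisfy $|\lambda|\le C/k^2$.

Consider first an arbitrary coupling constant. Suppose that $\omega_0=(1+\alpha^2)/k^2$ is smaller than a suitable absolute constant. For $|\lambda|\le C/k^2$ and $|\omega|\le\frac12$, we compare (12) with the Coulomb form on $H_0^1(0,\infty)$,

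$$\mathfrak c_\omega[u]=\int_0^\infty\Big[(1+\omega)\big((\mathcal Du)^2+2|\lambda|u^2\big)-(1-\omega)\frac{2u^2}{y}\Big]dy.$$

Its index is the number of $n>l$ such that $\left(\frac{1-\omega}{1+\omega}\right)^2|\lambda_n|>|\lambda|$.

Choose $\chi_1^2+\chi_2^2=1$ with $\chi_2=0$ for $y\le c_0k^2$, $\chi_1=0$ for $y\ge2c_0k^2$, and $|\chi_i'|\le C/y$. By the localization formula [18], each form equals the sum of its values on $\chi_1u$ and $\chi_2u$, minus an error of at most $C\int u^2y^{-2}dy$.

For small $c_0$ and large $k$, (14) makes the contribution of $\chi_1u$ nonnegative, including its share of the error. On the support of $\chi_2$, both $1/s$ and $\alpha^2|\lambda|$ are $O(\omega_0)$. Thus (13) and (14) give

$$\mathfrak q[u]\ge\mathfrak c_{-C\omega_0}[\chi_2u],\qquad\mathfrak c_{C\omega_0}[u]\ge\mathfrak q[\chi_2u].$$

Multiplication by $\chi_2$ therefore maps negative subspaces injectively into negative subspaces. The index of $\mathfrak q$ lies between the indices of $\mathfrak c_{\pm C\omega_0}$, and so

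$$\varepsilon_{n\kappa}=1-\frac{\alpha^2}{2n^2}\left[1+O\!\left(\frac{1+\alpha^2}{k^2}\right)\right].\tag{15}$$

The constant in (15) is independent of $\alpha$, $\kappa$ and $n$.

To bound $d_\kappa(\varepsilon_{n\kappa})$ we use a barrier estimate in the spirit of Agmon [19]. Let $\psi$ be the reference eigenfunction, and put $\Sigma=K/V$, $J=\psi\cdot\Sigma\psi$, $S=\psi\cdot\Sigma\Omega\psi$. Then $J^2+S^2=|\psi|^4$, and $J>0$ at $s=2$. Since $\Sigma_x=\pm fk(\rho^2+k^2)^{-1}\Sigma\Omega$, Eq. (3) gives

$$J_x\ge2V|\psi|^2-2\mathcal E|S|,\qquad\mathcal E=1+\frac{fk}{2(\rho^2+k^2)}.$$

Wherever $V\ge\mathcal E$, it follows that

$$J_x\ge2(V-\mathcal E)|\psi|^2,\qquad J_x\ge2\sqrt{V^2-\mathcal E^2}\,|J|.\tag{16}$$

The second inequality uses the Cauchy–Schwarz inequality. Let $k_1=k-1\ge1$. For $s\ge2$ we have $2\alpha\rho/f=2y\mu/f\le41y$, so that

$$\frac{\rho^2}{f}(V^2-\mathcal E^2)\ge k^2-k-\frac1{16}-\frac{2\alpha\rho}{f}\ge k_1^2\Big(1-\frac y{y_*}\Big),\qquad y_*=\frac{k_1^2}{41}.\tag{17}$$

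Put $y_+=\max(\alpha^2,y_R)\le\alpha R$, and suppose that $450\alpha R<k_1^2$. Then $4y_+<y_*$ and $\alpha<k_1/30$. Let $\chi$ increase linearly in $y$ from $0$ at $y_+$ to $1$ at $2y_+$, and be constant elsewhere.

On this interval $\chi_x^2\le4f/\rho^2$, while (17) gives $V-\mathcal E\ge fk_1^2/(4\rho^2V)$. Also $V\le1+k/(5\alpha)$ everywhere. The first inequality (16) yields

$$\|(h_\kappa-\varepsilon_{n\kappa})\chi\psi\|^2=\|\chi_x\psi\|^2\le\frac8{k_1^2}\Big(1+\frac k{5\alpha}\Big)J(2y_+).$$

Since $dx=\rho\,dy/(y\sqrt f)$, the second inequality (16) yields $(\ln J)'\ge2k_1(1/y-1/y_*)$ for $y\le y_*$. Integrating $|\psi|^2\ge J$ over $y_*/2<y<y_*$, we find

$$\|\chi\psi\|^2\ge\frac{y_*}{2\alpha}\Big(\frac{y_*}{4ey_+}\Big)^{2k_1}J(2y_+).$$

We substitute these estimates into (8) and use $656(\alpha+k/5)/k_1^4<17^2$ and $164e<450$. The result is

$$d_\kappa(\varepsilon_{n\kappa})\le17\left(\frac{450\,\alpha R}{(k-1)^2}\right)^{k-1}.\tag{18}$$

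If $450\alpha R\ge k_1^2$, this inequality is trivial because $d_\kappa<1$. Thus *(18) holds for all $\alpha>0$, $R>2\alpha$, $k\ge2$ and $n>l$.*

We now turn to weak coupling, where the exact asymptotics of $d_\kappa$ can be found. Fix $n$ and $\kappa$, and let $R\to0$. This implies $\alpha\to0$ and $y_+=o(\alpha)$. The ratio $R/2\alpha>1$ may vary arbitrarily, and all estimates are uniform in it. The parameter $\lambda$ ranges over a fixed compact interval of the negative axis.

We construct two solutions $(u,w)$ of (10) in the form

$$\begin{aligned}\kappa<0:&\quad P=y^k(X_1,X_2),&Q&=y^{-k}(yX_2,X_1);\\ \kappa>0:&\quad P=y^k(yX_2,X_1),&Q&=-y^{-k}(X_1,X_2).\end{aligned}\tag{19}$$

Each solution has its own pair $X_1,X_2$. In all four cases (10) becomes $X_1'=g_1X_2$ and $yX_2'+bX_2=g_2X_1$. Here $g_1,g_2$ are $A$ and $-yB$ in some order, and they are bounded on $[\alpha^2,1]$. For $\kappa<0$ and $\kappa>0$ respectively, $b=2k$ and $2k+1$ for $P$, and $b=1-2k$ and $-2k$ for $Q$. We choose

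$$X_1(y)=1+\int_{\alpha^2}^yg_1X_2\,d\tilde y,\qquad X_2(y)=\int_{\bar y}^y\Big(\frac{\tilde y}{y}\Big)^bg_2X_1\frac{d\tilde y}{\tilde y},\tag{20}$$

where $\bar y=\alpha^2$ for $P$ and $\bar y=y_1$ for $Q$.

On $[\alpha^2,y_1]$ the second equation gives $\sup|X_2|\le C\sup|X_1|$. For a small fixed $y_1$ the iteration is therefore a contraction, and $X_1=1+O(y)$, $X_2=O(1)$. The solution $P$ satisfies the reference boundary condition. The Wronskian of $P$ and $Q$, evaluated at $y=\alpha^2$, equals 1.

By dominated convergence in (20), $P$ tends to the regular Coulomb solution and $Q$ to an irregular one. At large $y$, the matrix of (10) is uniformly close to a constant matrix with eigenvalues $\pm\sqrt{2|\lambda|}$. Hence the decreasing solution, suitably normalized, has a uniform exponential bound and tends to the decreasing Coulomb solution. These limits are uniform in $\lambda$.

Consequently, the Wronskian of $P$ with the decreasing solution converges to a function that vanishes only at the points $\lambda_n$ and changes sign there. The reference levels can converge only to these points, and at least one converges to each.

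Let $(u_0,w_0)$ be the hydrogen eigenfunction with $\int u_0^2dy=1$. It equals $C_0$ times the limit of $P$, where the standard normalization gives

$$C_0^2=\frac{4^{l+1}(n+l)!}{n^{2l+4}(n-l-1)!\,[(l+k)!]^2}.$$

Denote by $p$ and $q$ the solutions $(u,\alpha w/2)$ of (3) corresponding to $\alpha^{1/2}C_0P$ and $2\alpha^{-3/2}C_0^{-1}Q$. Then $[p,q]=1$, and for $\alpha^2\le y\le y_1$,

$$p=\gamma^{1/2}s^k\big(\mathbf a+O(y+\eta_p)\big),\qquad q=\gamma^{-1/2}s^{-k}\big(\mathbf b+O(y+\eta_q)\big).\tag{21}$$

In (21), $(\eta_p,\eta_q)=(\alpha,y/\alpha)$ for $\kappa<0$, $(\eta_p,\eta_q)=(y/\alpha,\alpha)$ for $\kappa>0$, and

$$\gamma=\frac{(n+l)!}{n^{2l+4}(n-l-1)!\,[(l+k)!]^2}\ \alpha^{2l+2k+3}.\tag{22}$$

This constant coincides with the known leading value of $|\operatorname{Im}\varepsilon|$ for a black hole; see Eq. (48) of [5].

For $1<s\le2$ we substitute $\psi=e^{\varepsilon\Omega x}\phi$. In this region $K\,dx/ds=-\kappa\sigma^3/s+O(\alpha)$ and $|x|\le C\alpha|\ln(s-1)|$. Therefore

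$$\frac{d\phi}{ds}=\Big[-\frac\kappa s\sigma^3+O\big(\alpha+\alpha|\ln(s-1)|\big)\Big]\phi.$$

The integral of the remainder over $(1,2)$ is $O(\alpha)$. Gronwall's inequality gives, uniformly up to the horizon,

$$p=\gamma^{1/2}e^{\varepsilon\Omega x}\big(s^k\mathbf a+O(\alpha)\big),\qquad q=\gamma^{-1/2}e^{\varepsilon\Omega x}\big(s^{-k}\mathbf b+O(\alpha)\big).\tag{23}$$

Let $\varepsilon_*$ be a reference level for which $\lambda\to\lambda_n$, and let $\varepsilon=\varepsilon_*+z$ with $z=o(\alpha^2)$. The limiting decreasing solution is regular. We can therefore normalize $\psi_\varepsilon=p+\zeta q$, with $\zeta=o(\alpha^2)$.

By (21), $\int|p||q|\,dx=O(\alpha^{-2})$ over $\alpha^2<y<y_1$, even when $p$ and $q$ have different energies. Together with dominated convergence, this gives $\int_0^\infty\psi_{\varepsilon_*}\cdot\psi_\varepsilon\,dx\to\int u_0^2dy=1$. The value of $p$ at $x=0$ does not depend on the energy, so (4) yields

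$$\zeta=[\psi_{\varepsilon_*},\psi_\varepsilon](0)=z\,(1+o(1)).\tag{24}$$

In particular, only one reference level converges to each $\lambda_n$. Since all reference levels satisfy $|\lambda|\le C/k^2$, we conclude that $\varepsilon_*=\varepsilon_{n\kappa}$.

The next term of $\varepsilon_{n\kappa}$ follows from the identity

$$(uw_0-wu_0)'=(A-1)ww_0+(B-2\lambda_n-2/y)uu_0,$$

applied to the eigenfunction $(u,w)=C_0P$. We integrate it from $\alpha^2$ to infinity. By (19), the boundary term is $O(\alpha^4)$. Further,

$$\frac{A-1}{\alpha^2}\to\frac{\lambda_n}2+\frac3{2y},\qquad\frac{B-2\lambda-2/y}{\alpha^2}\to\frac{4\lambda_n}y+\frac3{y^2}.$$

Both quotients are bounded by $C(1+y^{-2})$, and $u,w,u_0,w_0=O(y)$ at small $y$, so dominated convergence applies. The required hydrogen integrals are

$$\int w_0^2=\int\frac{u_0^2}y=\frac1{n^2},\qquad\int\frac{u_0^2}{y^2}=\frac{2}{n^3(2l+1)},\qquad\int\frac{w_0^2}y=-\frac1{n^4}+\Big(2+\frac1\kappa\Big)\int\frac{u_0^2}{y^2}.$$

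The last one follows by integrating the derivative of $w_0^2+(2\lambda_n+2/y)u_0^2$. We obtain

$$\varepsilon_{n\kappa}=1-\frac{\alpha^2}{2n^2}+\frac{\alpha^4}{n^4}\left(\frac{15}8-\frac{3n}{2j+1}-\frac{3n}{2l+1}\right)+o(\alpha^4).\tag{25}$$

The coefficient of $\alpha^4$ is the one found for black-hole levels by Dolan and Dempsey [4]. It differs from the formula of [2] that was used for comparison in [7], [8].

We can now evaluate the overlap (7). The radius of the collapsar enters through the length

$$\tau=\int_{x_R}^\infty s^{-2k}dx=\frac\alpha2\int_{s_R}^\infty\frac{(s+1)^3}{s^{2k+2}(s-1)}\,ds.\tag{26}$$

The ratio $\tau/\alpha$ depends only on $k$ and $R/2\alpha$. Near the horizon, $\tau\simeq2\alpha\ln(1/f(R))$. Define $D$ by

$$D\tan(\tau D)=\gamma,\qquad0<D<\frac{\pi}{2\tau}.\tag{27}$$

Then $D^2\le\gamma/\tau$. Since $\alpha s_R\to0$, Eqs. (22) and (26) give $\gamma/\tau=o(\alpha^{2l+3})$. Thus $D=o(\alpha^2)$ for $l\ge1$. For $l=0$ we have $\gamma=\alpha^5/n^3$, and the same conclusion holds if $\tau/\alpha\to\infty$. We consider these two cases first.

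Let $0<d\le2D$, so that $d^2\tau/\gamma\le4$. By (24), the decreasing solutions at the energies $\varepsilon_{n\kappa}\pm d$ are $\psi_\pm=p_\pm\pm d(1+o(1))q_\pm$. Denote by $\tau_+$ the part of the integral (26) over $y>y_+$. Eq. (21) gives

$$\gamma\int_{y_+<y<y_1}q_+\cdot q_-\,dx=\tau_++o(\tau).$$

For $\kappa>0$ this follows from $y_+\to0$. For $\kappa<0$ we also need $\int s^{-2k}\eta_q^2dx=o(\tau)$. This integral is $O(\tau_+y_+^2/\alpha^2)$ when $k\ge2$ and $O(\alpha)$ when $k=1$, as required.

The mixed terms in $p$ and $q$ are $O(d/\alpha^2)=o(1)$. The term $p_+\cdot p_-$ and the region $y>y_1$ together give $1+o(1)$. Hence

$$\int_{y>y_+}\psi_+\cdot\psi_-\,dx=1-\frac{d^2}\gamma\tau_++o(1).\tag{28}$$

It remains to integrate over $-\ell<x<0$, where $\ell=\max(0,-x_R)\le4^k\tau$. By (23), in this region

$$\psi_+\cdot\psi_-=\Big(\gamma s^{2k}-\frac{d^2}\gamma s^{-2k}\Big)\cos(2xd)+2d\sin(2xd)+o\Big(\gamma+\frac{d^2}\gamma\Big).\tag{29}$$

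The remainder contributes $o(1+\gamma\tau)$. Since $\int_{-\infty}^0(s-1)dx=O(\alpha)$, we have $\ell=\tau+O(\alpha)$. The term proportional to $\gamma$ thus gives $\gamma\sin(2\tau d)/2d+o(1)$, and the sine term gives $\cos(2\tau d)-1+o(1)$.

For the term proportional to $d^2/\gamma$ we use $1-\cos(2xd)\le C\tau d$, valid for $|x|\le4^k\tau$:

$$\tau_++\int_{-\ell}^0s^{-2k}\cos(2xd)\,dx=\tau-\int_{-\ell}^0s^{-2k}\big(1-\cos(2xd)\big)dx=\frac{\sin(2\tau d)}{2d}+O(\alpha\tau d).$$

After multiplication by $d^2/\gamma$, this error is $o(1)$. Adding all contributions and factorizing, we obtain

$$\mathcal N(d)=\Big(\cos\tau d-\frac d\gamma\sin\tau d\Big)\Big(\cos\tau d+\frac\gamma d\sin\tau d\Big)+o(1+\gamma\tau).\tag{30}$$

To locate the first zero uniformly, put $d=\xi D$ and $\varphi=\tau D$. The main term of (30), divided by $1+\gamma\tau$, equals

$$(\cos\xi\varphi-\xi\cot\varphi\,\sin\xi\varphi)\ \frac{\cos\varphi\cos\xi\varphi+\xi^{-1}\sin\varphi\sin\xi\varphi}{\cos\varphi+\varphi\sin\varphi}.$$

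Both factors extend continuously to the rectangle $0\le\xi\le\frac32$, $0\le\varphi\le\frac\pi2$. The first has the sign of $1-\xi$ throughout it. The second is positive for $\xi\le1$, and by compactness for slightly larger $\xi$ as well. Therefore

$$d_\kappa(\varepsilon_{n\kappa})=D\,(1+o(1)).\tag{31}$$

It remains to consider $l=0$ with $\tau/\alpha$ bounded. Passing to a subsequence, we may assume that $\tau/\alpha\to I\ge0$. Put $d=\alpha^2\delta$ with $0\le\delta\le\lambda_{n+1}-\lambda_n$, and write each decreasing solution as $c_1P+c_2Q$ with convergent coefficients.

By (19) and (20), on $[\alpha^2,y_1]$ the component $u$ is bounded and $v=c_2/(\alpha s)+O(\alpha)$. The limiting Coulomb function has $u(0)=-\lim c_2$. For $s\le2$, Eq. (23) gives $\psi=e^{\varepsilon\Omega x}\big(c_2\mathbf b/(\alpha s)+O(1)\big)$, and now $\ell=O(\alpha)$. Hence, uniformly in $\delta$,

$$\alpha\,\mathcal N\to\int_0^\infty u_+u_-\,dy+I\,u_+(0)u_-(0).\tag{32}$$

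In (32), $u_\pm$ are the decreasing Coulomb functions at $\lambda_n\pm\delta$. At $\delta=0$ the limit is positive.

Away from the Bohr levels, with $\nu=(2|\lambda|)^{-1/2}$, these functions are proportional to

$$\Gamma(1-\nu)W_{\nu,1/2}(2y/\nu)=1-2y\big(\ln y+\Phi(\lambda)+\text{const}\big)+O(y^2\ln y),$$

where $W$ is the Whittaker function and

$$\Phi(\lambda)=\frac{\Gamma'(1-\nu)}{\Gamma(1-\nu)}-\ln\nu+\frac1{2\nu}.\tag{33}$$

The function (33) is familiar from the Coulomb problem with a point interaction [20]. With the normalization $u_\pm(0)=1$, Green's identity gives

$$2\delta\int_0^\infty u_+u_-\,dy=\Phi(\lambda_n-\delta)-\Phi(\lambda_n+\delta).$$

The same identity for nearby energies shows that $\Phi$ strictly decreases between its poles, which are the Bohr levels. Thus $\Phi(\lambda_n+\delta)-\Phi(\lambda_n-\delta)$ decreases from $+\infty$ to $-\infty$ on $0<\delta<\lambda_{n+1}-\lambda_n$. The limit (32) has exactly one zero in this interval and changes sign there. We conclude that

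$$d_{-1}(\varepsilon_{n,-1})=\alpha^2\delta_n(1+o(1)),\qquad\Phi(\lambda_n+\delta_n)-\Phi(\lambda_n-\delta_n)=\frac{2\tau}{\alpha}\,\delta_n,\tag{34}$$

where $\delta_n$ is the unique root in that interval.

The conclusions are as follows.

1. For every $\alpha$, every collapsar has infinitely many stationary bound states. The exact minimum of their number in an energy interval is (5). At least $2j+1$ states lie within $d_\kappa(\varepsilon_{n\kappa})$ of each reference level, and a suitable wall has no closer level in that channel.

2. For every $\alpha$ and $j\ge\frac32$, this distance obeys (18). It is exponentially small in $j$ when $R$ is small compared with the orbit radius $j^2/\alpha$. For $j\gg1+\alpha$, the whole series of reference levels is hydrogen-like, by (15).

3. For a collapsar much smaller than the Compton wavelength, the distance is asymptotically the root of $D\tan(\tau D)=\gamma$, however close the surface is to the horizon. The only exception is formed by the $s$ levels with $\tau/\alpha$ bounded, which obey (34). For $\gamma\tau\ll1$ we have $D\simeq\sqrt{\gamma/\tau}$, which is much larger than the black-hole width. For $\gamma\tau\gg1$ we have $D\simeq\pi/(2\tau)$.

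4. At a fixed ratio $R/2\alpha$, the distance is of exact order $\alpha^{l+j+3/2}$. This is $\alpha^2$, $\alpha^3$, $\alpha^4$ and $\alpha^5$ for $s_{1/2}$, $p_{1/2}$, $p_{3/2}$ and $d_{3/2}$ levels respectively. The Bohr term in (25) is therefore valid for all interiors if and only if $l\ge1$, and the fine-structure term if and only if $l\ge2$.

These statements concern a test particle in a fixed field. They do not exclude additional levels that belong to a particular interior, and the constants in (18) are not claimed to be optimal.

The main result is that the stationary hydrogen-like levels, found numerically in [7] for one boundary condition, occur for every nonabsorbing collapsar, with an accuracy given by (31) and (34) that cannot be improved.
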